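# The blow-up lemma in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komlós, Sárközy and Szemerédi showed that the embedding promised by the blow-up lemma can be found in the time needed for $O(n)$ multiplications of $n\times n$ matrices, and in $O(\log^5 n)$ parallel time. We find it in deterministic time $O(n^2)$, in expected time $O(n)$, and in deterministic parallel time $O(\log n)$. All three bounds are optimal. The regularity parameter and the implied constants do not depend on the reduced graph. The proof also removes the number of clusters from Sárközy's quantitative blow-up lemma.

## 1. Introduction

A pair $(A,B)$ of disjoint vertex sets has density $d(A,B)=e(A,B)/(|A||B|)$. It is *$\varepsilon$-regular* if $|d(A',B')-d(A,B)|<\varepsilon$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$. It has *relative minimum degree at least $\delta$* if every vertex on either side is adjacent to at least a $\delta$-fraction of the other side. A pair with both properties is *$(\varepsilon,\delta)$-super-regular*.

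An **$(\varepsilon,\delta,\Delta,\alpha)$-instance** consists of a graph $R$ on $[r]$, an integer $N\ge1$, and $n$-vertex graphs $G,H$ with the following structure.

- There are partitions $V(G)=V_1\cup\dots\cup V_r$ and $V(H)=X_1\cup\dots\cup X_r$ into *clusters*, with $|V_i|=|X_i|=n_i\in[N,2N]$.
- The pair $(V_i,V_j)$ is $(\varepsilon,\delta)$-super-regular for every $ij\in E(R)$.
- $H$ has maximum degree at most $\Delta$, and each of its edges joins some $X_i$ and $X_j$ with $ij\in E(R)$.
- There is a possibly empty set $W\subseteq V(H)$ of *restricted* vertices. Each $x\in W\cap X_i$ has a set $I_x\subseteq V_i$ with $|I_x|\ge\delta n_i$. At most $\alpha n_i$ vertices of each $X_i$ are within distance 2 of $W$ in $H$.

An *embedding* is a bijection $\varphi:V(H)\to V(G)$ that maps edges to edges and satisfies $\varphi(X_i)=V_i$ for all $i$ and $\varphi(x)\in I_x$ for all $x\in W$.

This includes the setting of [13], with its image restrictions. For fixed $r$, our condition on $W$ holds whenever each cluster has at most $\alpha N/(r(\Delta^2+1))$ restricted vertices. As in [13], the partition of $H$ is part of the input.

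### Previous results

The blow-up lemma of Komlós, Sárközy and Szemerédi [12] gives an embedding when $\varepsilon$ and $\alpha$ are small in terms of $\delta$, $\Delta$ and $r$. Their algorithmic version [13] finds it in time $O(n\cdot\mathrm{MM}(n))$, where $\mathrm{MM}(n)$ is the cost of matrix multiplication. This bound is at least cubic, whatever the exponent of matrix multiplication is. They also obtain time $O(\log^5n)$ on an EREW PRAM with polynomially many processors. Rödl, Ruciński and Wagner [15] gave another deterministic algorithm, by derandomizing the proof of Rödl and Ruciński [14]. To our knowledge, the bounds of [13] have not been improved.

On the quantitative side, Sárközy [16] proved that $\varepsilon<(\delta d^\Delta/(r\Delta))^C$ suffices when the pairs have density at least $d$. In the blow-up lemmas of Allen, Böttcher, Hàn, Kohayakawa and Person [1], $\varepsilon$ does not depend on $r$. It does depend on a degree bound for a designated subgraph of $R$, and $n$ must be large in terms of $r$.

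### New results

We use machines with $O(\log n)$-bit words. The graph $G$ is given by its adjacency matrix, $H$ and $R$ by adjacency lists, the clusters by arrays, and the sets $I_x$ by bit vectors. Put
$$m=(r+e(R))N^2\le n^2 .$$

**Theorem 1.** *For all $\delta\in(0,1]$ and $\Delta\ge1$ there are $\varepsilon,\alpha>0$ such that every $(\varepsilon,\delta,\Delta,\alpha)$-instance has an embedding. One can be found*

*(a) deterministically in time $O(m)$;*

*(b) deterministically in time $O(\log n)$ on an EREW PRAM with $O(n+m/\log n)$ processors;*

*(c) by a randomized algorithm that is always correct and has expected running time $O(n)$.*

*All constants depend only on $\delta$ and $\Delta$.*

For fixed $r$, part (b) uses $O(n^2/\log n)$ processors. In the terminology of [13], where $NC^i$ means EREW time $O(\log^i n)$, it improves $NC^5$ to $NC^1$. We make no claim about circuit depth. The algorithm in (c) reads only $O(n)$ entries of the adjacency matrix in expectation.

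**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $0<\delta\le d\le1$, $\varepsilon\le(\delta d^\Delta/(2\Delta))^C$ and $\alpha\le\delta d^\Delta/8$. Then every $(\varepsilon,\delta,\Delta,\alpha)$-instance whose super-regular pairs have density at least $d$ has an embedding, whatever $R$ and $N$ are.*

Theorem 2 is an existence statement; the algorithms of Theorem 1 use a smaller $\varepsilon$.

**Theorem 3.** *Fix any $\varepsilon,\delta\in(0,1)$. Even if $R=K_2$, $W=\emptyset$ and $H$ is a perfect matching, finding an embedding requires*

*(a) $\Omega(n^2)$ adjacency queries for a deterministic algorithm;*

*(b) $\Omega(\log n)$ time on a deterministic CREW PRAM, and hence on an EREW PRAM, with any number of processors;*

*(c) $\Omega(n)$ time for a randomized sequential algorithm.*

### Method and credit

The framework comes from [12, 13]: embed greedily, cover exceptional host vertices early, and finish with buffer vertices. A reserved part of each cluster for overflowing vertices is used in [1]. We add three ingredients.

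1. We control intersections of candidate sets only within groups of constant size. Each choice of an image is then subject to a constant number of tests.
2. We search for an image only in a constant-size neighbourhood of an expander, certified in advance to work for every possible test. The idea of examining codegrees along an expander is due to Kohayakawa, Rödl and Thoma [11].
3. Since the deterministic algorithm is uniform in $R$, it runs in linear time when clusters have constant size. We reduce to that case with the algorithmic local lemma for permutations [6]. Random clusters of constant size have been used before to construct spread embeddings [10].

## 2. Preliminaries

For $f:A\times B\to\mathbb R$ put
$$\|f\|_\square^4=\mathbb E_{u,u'\in A}\big(\mathbb E_{v\in B}f(u,v)f(u',v)\big)^2 .$$
This defines a norm (a normalized Schatten 4-norm), it is symmetric in $A$ and $B$, and $|\mathbb Ef|\le\|f\|_\square$. For a pair in $G$ let
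$$\kappa(A,B)=\|1_G-d(A,B)\|_\square^4 ,$$
where $1_G$ is the adjacency function on $A\times B$.

**An $\varepsilon$-regular pair has $\kappa\le4\varepsilon$.** Indeed, $f=1_G-d(A,B)$ satisfies $|\mathbb E f(u,v)a(u)b(v)|\le\varepsilon$ for all $\{0,1\}$-valued $a,b$, and hence for all $[0,1]$-valued $a,b$. For $[-1,1]$-valued $a,b$ the bound is therefore $4\varepsilon$. Apply this with $a=f(\cdot,v')$ and $b=f(u',\cdot)$, multiply by $f(u',v')$, and average over $u',v'$.

**Small clusters.** If $\varepsilon<\min(\delta,1/(2N))$, regularity applied to singletons shows that all super-regular pairs are complete. If also $\alpha\le\delta$, we embed the restricted vertices greedily and the others arbitrarily. So instances with $N$ below any given constant are trivial once $\varepsilon$ is small enough. They take constant time per cluster.

We use the following published results.

**(T1)** (Margulis, Gabber–Galil; see [9, Theorem 8.2].) For every $q$ there is an 8-regular multigraph on $\mathbb Z_q^2$, given by four explicit affine permutations and their inverses, whose transition matrix has all nontrivial eigenvalues of absolute value at most $5\sqrt2/8<0.9$.

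**(T2)** (Healy [8].) There is an absolute $c_0>0$ with the following property. Let $\omega_1,\dots,\omega_L$ be a random walk on this graph with uniform starting point, and let $F_1,\dots,F_L:\mathbb Z_q^2\to[0,1]$. Then $\sum_lF_l(\omega_l)$ differs from its mean by at least $\xi L$ with probability at most $2\exp(-c_0\xi^2L)$.

**(T3)** (Goldberg, Plotkin and Shannon [5].) For constant $K$, an $n$-vertex graph of maximum degree $K$ can be properly $(K+1)$-coloured in EREW time $O(\log^*n)$ with $O(n)$ processors. Sequentially, greedy colouring takes time $O(n)$.

We also use the standard EREW routines for copying, prefix sums, sorting and pointer jumping. *Work* means the total number of operations.

**Lemma 4.** *Let $J$ be a graph of maximum degree at most $K$ on at most $n$ vertices, with vertex partition $Y_1,\dots,Y_r$. For $\Lambda=2K$ there is an independent set containing at least $\lfloor|Y_i|/\Lambda\rfloor$ vertices of every $Y_i$. For $\Lambda=4^K$ and constant $K$, such a set can be found in sequential time $O(n)$, and in EREW time $O(\log n)$ with $O(n)$ processors.*

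*Proof.* Haxell [7] proved that disjoint sets of size $2K$ in a graph of maximum degree at most $K$ have an independent transversal. Taking $\lfloor |Y_i|/(2K)\rfloor$ such sets in each $Y_i$ gives the first assertion.

For the second we use a halving argument familiar from strong colouring [2, 4]. Colour the line graph to split $E(J)$ into $2K$ matchings, and process these in turn. Pair up the surviving vertices within each $Y_i$, discarding an odd one. These pairs, together with the surviving edges of the current matching, form paths and even cycles. Two-colour them, by traversal or pointer jumping, and keep one colour class. This destroys every edge of the matching, and a part with $s$ survivors retains $\lfloor s/2\rfloor$ of them. ∎

## 3. The embedding procedure

Sections 3–5 prove the following statement.

**Proposition 5.** *Let $0<\delta\le d\le1$ and $\Delta\ge1$. There are $\varepsilon_0,\alpha_0,N_0>0$ such that conclusions (a) and (b) of Theorem 1 hold when $N\ge N_0$, $\alpha\le\alpha_0$, and super-regularity is replaced by the following assumption. For every $ij\in E(R)$, the pair $(V_i,V_j)$ has relative minimum degree at least $\delta$, density $d_{ij}\ge d$, and $\kappa(V_i,V_j)\le\varepsilon_0$.*

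With $d=\delta$, this and the observations in Section 2 give Theorem 1(a) and (b). In the algorithms we may assume that $\delta$ and $d$ are rational.

### 3.1 Constants and preparation

Set
$$p=\delta d^\Delta,\qquad \alpha_0=p/8,\qquad h=\lceil8\Delta/p\rceil,\qquad K=3h\Delta^2 .$$
Take $\Lambda=4^K$, except in the proof of Theorem 2, where $\Lambda=2K$. Define
$$\beta=\frac1{16\Lambda},\qquad \gamma=\frac{p\beta}{16},\qquad \theta=\frac{p\gamma}4,\qquad t=\frac{2\Delta^2}{\theta^2},\qquad k=\Big\lceil\frac{2t}\gamma\Big\rceil,$$
$$\eta=\frac{\theta^2}{8\Delta},\qquad \zeta=\frac{\gamma\eta^2}{32\Delta k},\qquad \varepsilon_0=\frac{\gamma\zeta^2}{32\Delta},\qquad N_0=\Big\lceil\frac{100k}{p\gamma}\Big\rceil .$$
Note that $\beta\le1/h\le p/8$, $\Delta\eta\le\gamma$, $t/k\le\gamma/2$ and $\beta n_i\ge k$.

For $S\subseteq V_i$ write $\mu(S)=|S|/n_i$. Inner products and $L^2$ norms are taken with respect to uniform probability measures.

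Partition each $X_i$ into *chunks* with sizes in $[h,2h)$. Define a graph $J$ by joining two vertices of $H$ if their distance is at most 3, or if some chunk contains a neighbour of each. Its maximum degree is at most $3\Delta^3+2h\Delta^2\le K$.

Let $Y_i$ consist of the vertices of $X_i$ at distance at least 3 from $W$, so that $|Y_i|\ge n_i/2$. Lemma 4, applied to $J[\bigcup_i Y_i]$, gives an independent set with at least $\lfloor8\beta n_i\rfloor$ vertices in each $Y_i$. From it choose disjoint sets $B_i,D_i\subseteq Y_i$ of size $\lceil\beta n_i\rceil$. Put $B=\bigcup B_i$ and $D=\bigcup D_i$.

The vertices of $B\cup D$ are at distance at least 4 from each other and at least 3 from $W$. In particular $B,D,N_H(B),N_H(D),W$ are pairwise disjoint. Each chunk contains neighbours of at most one vertex of $B\cup D$, so
$$|N_H(B\cup D)\cap X_i|\le\Delta n_i/h\le pn_i/8. \tag{1}$$

Call the vertices of $W\cup N_H(D)$ *special*, and all other vertices of $H$ *ordinary*. Partition each $B_i$ and each $X_i\setminus B_i$ into *groups* with sizes in $[k,2k)$. Finally, fix any $Q_i\subseteq V_i$ of size $\lfloor\beta n_i/2\rfloor$, so that $\beta/4\le\mu(Q_i)\le\beta/2$.

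### 3.2 Moves and stages

We maintain the set $U$ of used host vertices. For each $y\in X_j$ we maintain a *candidate set* $C_y\subseteq V_j$ and a number $p_y$. Initially $p_y=1$, and $C_y$ is $I_y$ if $y\in W$ and $V_j$ otherwise. When $x\in X_i$ is mapped to $u$, each unembedded neighbour $y\in X_j$ of $x$ is updated by
$$C_y\leftarrow C_y\cap N_G(u),\qquad p_y\leftarrow d_{ij}p_y .$$
Once $y$ is embedded, $C_y$ and $p_y$ keep their values. Used vertices are not removed from candidate sets. We always have $p_y\ge p$.

The *test sets* of $y\in X_j$ are $C_y\cap Q_j$ and the sets $C_y\cap C_{y'}$ for all $y'$ in the group of $y$. This includes $y'=y$ and embedded vertices $y'$. There are at most $2k$ test sets.

A vertex $u\in V_i$ is *good* for $x\in X_i$ if, for every unembedded neighbour $y$ of $x$, say $y\in X_j$, and every test set $S$ of $y$,
$$|\mu(S\cap N_G(u))-d_{ij}\mu(S)|\le\eta. \tag{2}$$
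The *available set* of an unembedded $x\in X_i$ is
$$A_x=\begin{cases}C_x\setminus(U\cup Q_i)&\text{if this set has measure at least }\gamma,\\ C_x\setminus U&\text{otherwise.}\end{cases}$$
A *legal move* maps $x$ to a good vertex of $A_x$.

The procedure has five stages. Within a stage, the order and choice of legal moves are arbitrary.

1. Embed $W\cup N_H(B)$ by legal moves. The sets $C_b$ for $b\in B$ are now final.
2. Let $E_i$ be the set of unused $v\in V_i$ that lie in $C_b$ for fewer than $p|B_i|/2$ vertices $b\in B_i$. Map any $|E_i|$ vertices of $D_i$ onto $E_i$, and update as above.
3. Embed $N_H(D)$ by legal moves.
4. Embed all remaining vertices outside $B$ by legal moves.
5. Map each $B_i$ bijectively to $V_i\setminus U$ so that every $b$ is mapped into $C_b$.

At the start of Stage 2, the distance conditions ensure that no vertex of $D\cup N_H(D)$ is embedded or has an embedded neighbour. All these vertices therefore have full candidate sets. Thus in every stage each vertex is mapped into its candidate set. Since $B$ is independent, a completed run gives an embedding.

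### 3.3 The procedure can be completed

**Lemma 6.** *The following hold throughout Stages 1–4.*

*(i) Every ordinary $y\in X_j$ satisfies $|\mu(C_y)-p_y|\le\Delta\eta$ and $|\mu(C_y\cap Q_j)-p_y\mu(Q_j)|\le\Delta\eta$.*

*(ii) If $y\ne y'$ are ordinary, lie in the same group and have no common neighbour, then $|\mu(C_y\cap C_{y'})-p_yp_{y'}|\le2\Delta\eta$.*

*(iii) Every $y$ satisfies $\mu(C_y)\ge p-\Delta\eta$.*

*Proof.* The errors in (i) and (ii) start at zero, and Stage 2 updates only special vertices. A legal move that affects one of these quantities intersects a test set with $N_G(u)$ and multiplies its target value by $d_{ij}$. By (2), the error grows by at most $\eta$. There are at most $\Delta$ such moves in (i) and at most $2\Delta$ in (ii).

For ordinary vertices, (iii) follows from (i). A restricted vertex starts with $\mu(C_y)\ge\delta$. A vertex $y\in N_H(D)$ has exactly one neighbour in $D$, so the minimum degree condition gives $\mu(C_y)\ge\delta$ after Stage 2. In both cases at most $\Delta$ legal moves subsequently affect $C_y$. Each takes its measure from $z$ to at least $dz-\eta$, which proves (iii). ∎

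Call an ordinary $y\in X_i$, embedded or not, *deficient* for $S\subseteq V_i$ if $\mu(C_y\cap S)<p\mu(S)-\theta$.

**Lemma 7.** *At any time and for every $S\subseteq V_i$, each group in $X_i$ contains at most $t$ vertices deficient for $S$.*

*Proof.* Put $g_y=1_{C_y}-p_y$. For $y,y'$ as in Lemma 6(ii), expanding the inner product gives $|\langle g_y,g_{y'}\rangle|\le4\Delta\eta=\theta^2/2$. For each $y$, at most $\Delta^2$ vertices $y'$ equal $y$ or share a neighbour with it. For these we use $|\langle g_y,g_{y'}\rangle|\le1$.

Suppose that the group has $\tau$ deficient vertices. Each satisfies $\langle g_y,1_S\rangle<-\theta$. Summing over them and applying Cauchy–Schwarz gives
$$\tau^2\theta^2\le\Big\|\sum_y g_y\Big\|_2^2\le\tau\Delta^2+\tau^2\theta^2/2 .$$
Hence $\tau\le t$. ∎

**Lemma 8.** *We have $\mu(E_i)\le\gamma$, so Stage 2 can be performed. Throughout Stages 1–4, including at their end, every unembedded $x$ has $\mu(A_x)\ge\gamma$.*

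*Proof.* Suppose $\mu(E_i)>\gamma$. Then $\theta<p\mu(E_i)/4$. By Lemma 7, at most a $t/k\le1/4$ fraction of $B_i$ is deficient for $E_i$. Therefore
$$\mathbb E_{b\in B_i}\,\mu(C_b\cap E_i)\ge\tfrac9{16}\,p\mu(E_i).$$
By the definition of $E_i$, this average is less than $p\mu(E_i)/2$, a contradiction. So $|E_i|\le\gamma n_i\le|D_i|$.

During Stages 1–3 we have $\mu(U\cap V_i)\le p/4+\gamma$, by (1) and the bound on $W$. By Lemma 6(iii), every $x\in X_i$ then satisfies
$$\mu(C_x\setminus(U\cup Q_i))\ge(p-\gamma)-(p/4+\gamma)-\beta/2\ge\gamma .$$
This proves the claim for these stages. It also shows that their legal moves avoid $Q_i$.

Now consider any moment of Stage 4, and put $S=V_i\setminus(U\cup Q_i)$. As $B_i$ is still unembedded, $\mu(S)\ge\beta/2$. Suppose that $y$ has been mapped into $Q_i$ during Stage 4. Then $y$ is ordinary, and $\mu(C_y\setminus(U\cup Q_i))<\gamma$ held when it was embedded. Since then $C_y$ has not changed and $U$ has grown. Hence
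$$\mu(C_y\cap S)<\gamma\le8\gamma-\theta\le p\mu(S)-\theta .$$
All such $y$ are thus deficient for the same set $S$. By Lemma 7 there are at most $tn_i/k\le\gamma n_i$ of them. Counting also $E_i$, we get $\mu(U\cap Q_i)\le2\gamma$.

Every unembedded $x\in X_i$ is now ordinary, so Lemma 6(i) gives
$$\mu((C_x\cap Q_i)\setminus U)\ge p\beta/4-\gamma-2\gamma=\gamma .$$
Thus $\mu(A_x)\ge\gamma$ in both cases of its definition. ∎

For $ij\in E(R)$ and $u\in V_i$, let $f_u^j$ be the function $1_{N_G(u)}-d_{ij}$ on $V_j$. Condition (2) says that $|\langle f_u^j,1_S\rangle|\le\eta$. We also allow *dummy* vertices $u$, which have $f_u^j=0$, count as good, and belong to no available set. For a multiset $\Gamma$ of vertices of $V_i$ and dummies, put
$$\kappa_j(\Gamma)=\big\|\mathbb E_{u\in\Gamma}f_u^j\otimes f_u^j\big\|_2^2=\mathbb E_{u,u'\in\Gamma}\langle f_u^j,f_{u'}^j\rangle^2 .$$
Call $\Gamma$ *certified* for $x\in X_i$ if $\kappa_j(\Gamma)\le\zeta^2$ for every $j$ such that $X_j$ contains a neighbour of $x$. This property does not depend on the state of the procedure.

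**Lemma 9.** *If $\Gamma$ is certified for $x$, then at any time at most a $\gamma/16$ fraction of $\Gamma$ is not good for $x$.*

*Proof.* For every relevant $j$ and every $S\subseteq V_j$,
$$\mathbb E_{u\in\Gamma}\langle f_u^j,1_S\rangle^2=\big\langle\mathbb E_{u\in\Gamma}f_u^j\otimes f_u^j,\;1_S\otimes1_S\big\rangle\le\zeta .$$
So each test fails on at most a $\zeta/\eta^2$ fraction of $\Gamma$. There are at most $2\Delta k$ tests, and $2\Delta k\zeta/\eta^2=\gamma/16$. ∎

The whole cluster $V_i$ is certified, because $\kappa_j(V_i)=\kappa(V_i,V_j)\le\varepsilon_0\le\zeta^2$. By Lemmas 8 and 9, a legal move always exists. So Stages 1–4 can be completed.

For Stage 5, let $\sigma:B_i\to V_i\setminus U$ be any bijection. Call $x\in B_i$ *happy* if $\sigma(x)\in C_x$. For unhappy $x$ put
$$P_x=\{b\in B_i:\sigma(b)\in C_x\},\qquad S_x=\{\sigma(b'):b'\in B_i,\ \sigma(x)\in C_{b'}\}.$$
A group is *rich* for $x$ if it contains more than $t$ members of $P_x$.

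**Lemma 10.** *At least $\gamma n_i/(4k)$ groups are rich for $x$. Each of them contains some $b\in P_x$ with $\mu(C_b\cap S_x)\ge p\gamma/2$.*

*Proof.* By Lemma 8, $|P_x|=|C_x\setminus U|\ge\gamma n_i$. The groups that are not rich contain at most $tn_i/k\le\gamma n_i/2$ members of $P_x$. As groups have fewer than $2k$ members, the first assertion follows.

Since $\sigma(x)\notin U$ and $E_i\subseteq U$, we have $\mu(S_x)\ge p\beta/2\ge\gamma$. By Lemma 7, a rich group contains some $b\in P_x$ that is not deficient for $S_x$. It satisfies $\mu(C_b\cap S_x)\ge p\gamma-\theta\ge p\gamma/2$. ∎

Given such a $b$, choose $b'\ne b$ with $\sigma(b')\in C_b\cap S_x$. This is possible because $p\gamma n_i/2\ge50$. As $x$ is unhappy, neither $b$ nor $b'$ equals $x$. The *switch*
$$x\mapsto\sigma(b),\qquad b\mapsto\sigma(b'),\qquad b'\mapsto\sigma(x)$$
makes all three vertices happy and changes nothing else. Repeated switches complete Stage 5.

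**Proof of Theorem 2.** Use $\Lambda=2K$. From their definitions, $\varepsilon_0$ and $1/N_0$ are then at least a fixed power of $p/(2\Delta)\le1/2$. For a sufficiently large absolute $C$ we therefore have $4\varepsilon\le\varepsilon_0$ and $\varepsilon<\min(\delta,1/(2N_0))$. If $N\ge N_0$, the procedure gives an embedding. Otherwise the observation on small clusters applies. ∎

## 4. Choosing representatives in parallel

**Lemma 11.** *For all $a\in(0,1]$ and $K'\ge0$ there is $c>0$ with the following property. Suppose we are given a graph on $[M]$ of maximum degree at most $K'$, and at most $\lceil cM\rceil$ clients. Each client has a list of at least $aM$ elements of $[M]$, given as a bit vector. Then distinct, pairwise nonadjacent representatives of the lists can be found deterministically in EREW time $O(\log M)$ with work $O(M^2)$.*

*Proof.* In each step we may assume that $M$ is large, since for bounded $M$ a small $c$ allows only one client. Steps 1 and 2 treat the graph with no edges.

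**Step 1: work $O(M^6)$.** Take $c\le a/16$, $L=\lceil\log_2M\rceil$ and $q=\lceil\sqrt{M/L}\rceil$. Then $M\le Lq^2\le2M$. Regard $[M]$ as a subset of $[L]\times\mathbb Z_q^2$.

We work in phases. At the start of a phase, delete the elements already taken from all lists. Each list keeps at least $aM/2$ elements. Give the unserved clients labels in $\mathbb Z_q^2$, as evenly as possible. Each label goes to at most $cL+2\le aL/8$ clients.

A walk $\omega_1,\dots,\omega_L$ in the graph of (T1) partitions $[L]\times\mathbb Z_q^2$ into the *columns*
$$\{(l,z+\omega_l):l\in[L]\},\qquad z\in\mathbb Z_q^2 .$$
Given the walk, perform $L$ rounds. In round $l$, the $j$th client with label $z$, if still unserved, inspects the element of column $z$ in row $j+l \pmod L$. It takes that element if it is free and belongs to its list. No two clients inspect the same element in the same round. A client whose column contains at least $aL/8$ elements of its list is served, because it has fewer than $aL/8$ competitors.

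For a random walk, the expected number of list elements in a client's column is at least $aM/(2q^2)\ge aL/4$. By (T2), the client remains unserved with probability at most $2\exp(-c_0a^2L/64)\le M^{-\xi}$, where $\xi=\xi(a)>0$. So some walk leaves at most an $M^{-\xi}$ fraction of the current clients unserved.

There are $q^28^{L-1}=O(M^4)$ walks. Try them all in parallel, each on a private copy of the input, and keep the best outcome. This takes time $O(\log M)$ and work $O(M^6)$. After $\lceil1/\xi\rceil+1$ phases, every client is served.

**Step 2: reducing the work.** Suppose that, for every $a$, time $O(\log M)$ is achievable with work $O(M^\nu)$. We show that $\nu$ can be replaced by $\max(2,(\nu+1)/2)$.

Put $q=\lceil\sqrt M\rceil$, so that $q^2\le2M$. Split $[q^2]$ into $q$ intervals of length $q$. An interval *suits* a client if it contains at least $aq/4$ elements of its list. Each list has at least $aq^2/2$ elements, so at least $aq/4$ intervals suit each client.

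Let $c'$ be the constant of the given algorithm for density $a/4$. Put $c=c'^2$ and $g=\lceil c'q\rceil$. Split the clients into at most $g$ teams of at most $g$ clients each. In all teams in parallel, use the given algorithm to assign distinct suitable intervals to the team's clients. Each interval receives at most $g$ clients. Then use the algorithm within all intervals in parallel.

The time is $O(\log M)$ and the work is $O(M^2+q^{\nu+1})$. Three applications reduce the exponent from $6$ to $7/2$, then to $9/4$, and then to $2$.

**Step 3: nonadjacency.** Properly colour the graph with $K'+1$ colours, using (T3). Restrict each list to its most frequent colour, which leaves at least $aM/(K'+1)$ elements. Treat the colours in turn. For each colour, delete the neighbours of earlier representatives from its lists, and apply Step 2. If $c$ is small, the deletions remove at most half of any list. ∎

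## 5. Deterministic implementation

We now finish the proof of Proposition 5.

Say that two vertices of $H$ *conflict* if some group meets both of their closed neighbourhoods. The conflict graph has bounded degree, and we colour it properly with a constant number of colours. By (T3) and Lemma 4, this colouring and the preparation in Section 3.1 take sequential time $O(n)$, or EREW time $O(\log n)$ with $O(n)$ processors. We show that everything else takes time $O(\log n)$ and work $O(m)$.

**Certifying blocks.** Put $q=\lceil\sqrt{2N}\rceil$ and $M=q^2$, so that $n_i\le M\le4n_i$. Add dummies to identify each $V_i$ with $\mathbb Z_q^2$. Fix a constant $\ell$ with $0.9^{2\ell}\le\varepsilon_0$. The *block* $\Gamma(z)$ is the multiset of endpoints of the $8^\ell$ walks of length $\ell$ from $z$ in the graph of (T1). Each block meets a bounded number of others. A random element of a random block is uniform on $\mathbb Z_q^2$.

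For $ij\in E(R)$ put $F(u)=f_u^j\otimes f_u^j$. Then $\|F(u)\|_2\le1$ and $\|\mathbb E_uF(u)\|_2^2=(n_i/M)^2\kappa(V_i,V_j)\le\varepsilon_0$. Applying the eigenvalue bound to each coordinate of $F$ gives
$$\mathbb E_z\,\kappa_j(\Gamma(z))\le\|\mathbb E_uF(u)\|_2^2+0.9^{2\ell}\,\mathbb E_u\|F(u)\|_2^2\le2\varepsilon_0 .$$
By Markov's inequality, for any $x\in X_i$ the fraction of blocks not certified for $x$ is at most
$$2\Delta\varepsilon_0/\zeta^2=\gamma/16. \tag{3}$$
We compute all the numbers $d_{ij}$ and $\kappa_j(\Gamma(z))$ in advance. Each of the latter needs a constant number of inner products of length $O(N)$. The cost is time $O(\log N)$ and work $O(N^2)$ per edge of $R$.

**Stages 1, 3 and 4.** Call a block *usable* for $x$ if it is certified for $x$ and at least a $\gamma/8$ fraction of it lies in $A_x$. By Lemma 8, $|A_x|\ge\gamma M/4$. So at least a $\gamma/8$ fraction of the blocks satisfy the second condition. By (3), at least $\gamma M/16$ blocks are usable. By Lemma 9, every usable block contains a good vertex of $A_x$.

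Process the vertices of the stage one conflict colour at a time. In each cluster, split the vertices of that colour into at most $\lceil1/c\rceil$ batches of size at most $\lceil cM\rceil$, where $c$ is a sufficiently small constant. All clusters process one batch simultaneously, as follows.

1. For each $x$ in the batch, compute $A_x$ and the list of usable blocks.
2. Apply Lemma 11 to the intersection graph of the blocks. This assigns pairwise disjoint usable blocks to the vertices of the batch.
3. For each $x$, test all vertices of its block and choose a good vertex of $A_x$.
4. Make all these moves and perform the updates.

These moves are legal when performed one after another in any order. Indeed, the images are distinct. If $x$ and $x'$ do not conflict, embedding $x$ changes neither $C_{x'}$ nor the tests that define goodness for $x'$. Finally, while $C_{x'}$ is unchanged, an element of $A_{x'}$ stays in $A_{x'}$ as long as it is unused.

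Steps 1, 3 and 4 need work $O(N)$ per vertex. So a batch takes time $O(\log N)$ and work $O(N^2)$ per cluster.

**Stage 2.** We find $E_i$ from the column sums of the matrix with rows $1_{C_b}$, $b\in B_i$. We match it to vertices of $D_i$ by prefix sums. The same bounds apply.

**Stage 5.** Start with any bijection $\sigma$ in each cluster. Take a batch $T$ of $\lceil cM\rceil$ unhappy vertices, or all of them if there are fewer.

For each $x\in T$, list the rich groups that avoid $T$. By Lemma 10 and $N\ge N_0$, for small $c$ this list has size at least
$$\gamma n_i/(4k)-|T|\ge\gamma M/(32k).$$
Number the groups by elements of $[M]$, and use Lemma 11 to assign distinct groups. In the group assigned to $x$, find a vertex $b_x$ as in Lemma 10 by testing all members.

Next list the elements of $C_{b_x}\cap S_x$ outside $\sigma(T\cup\{b_y:y\in T\})$. There are at least
$$p\gamma n_i/2-2|T|\ge p\gamma M/16$$
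of them. Lemma 11 gives distinct representatives $\sigma(b'_x)$.

The triples $\{x,b_x,b'_x\}$ are disjoint, so all their switches can be made at once. Happy vertices stay happy, so $\lceil1/c\rceil$ batches suffice. Each takes time $O(\log N)$ and work $O(N^2)$ per cluster.

**Memory access and total cost.** Before each batch, give every vertex of $X_i$ a private copy of the data shared in its cluster. These are $U\cap V_i$, $Q_i$, $\sigma$, and the densities and certification tables for the edges of $R$ at $i$. Copying takes time $O(\log N)$ and total work $O(m)$.

The remaining accesses are exclusive:

- Nonconflicting vertices use candidate sets from disjoint groups.
- Disjoint blocks use different rows of the adjacency matrix.
- In Stage 5, different vertices $x$ read different columns $\sigma(x)$, and later different groups.
- During certification, we treat the constantly many sequences of expander generators in turn. Each sequence acts as a permutation.

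All numbers computed are rationals with $O(\log n)$ bits. Tables indexed by pairs $(i,j)$ are accessed only at edges of $R$ and need no other initialization.

There are $O(1)$ batches in all, so the time is $O(\log n)$ and the work is $O(m)$. The computations use arrays of a common, predetermined shape for each cluster or edge of $R$. Processors can therefore be allocated by index arithmetic, and Brent's scheduling principle gives time $O(\log n)$ with $O(n+m/\log n)$ processors. Sequential execution takes time $O(n+m)=O(m)$. This proves Proposition 5 and Theorem 1(a) and (b). ∎

## 6. Expected linear time

We use the following theorem of Harris and Srinivasan [6]. Let $\pi$ consist of independent uniformly random bijections $X_i\to V_i$. An *atomic event* is a conjunction of conditions $\pi(x)=v$. Write $\mathcal A\sim\mathcal A'$ if two such events mention a common $x$ or a common $v$.

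**(T4)** Suppose that a family of atomic bad events has nonnegative weights with
$$w(\mathcal A)\ge\Pr(\mathcal A)\prod_{\mathcal A'\sim\mathcal A}(1+w(\mathcal A'))\quad\text{for all }\mathcal A.$$
Start with a random $\pi$. While some bad event holds, choose any such event and *resample* it, by performing one Fisher–Yates swap for each position $x$ that it mentions. Then the expected number of resamplings is at most $\sum_{\mathcal A} w(\mathcal A)$.

Let $\varepsilon_1,\alpha_1,N_1$ be the constants of Proposition 5 with both $\delta$ and $d$ replaced by $\delta/2$. Decrease the constants of Theorem 1(a) so that $\varepsilon\le\varepsilon_1/96$ and $\alpha\le\alpha_1/4$. Fix an integer $s\ge\max(N_1,2/\alpha_1,8/\varepsilon,4/\delta)$ so large that
$$\rho:=(4s+1)\exp(-\delta^2s/8)+\exp(-\varepsilon^2s/128)\le\frac1{96\Delta s^2}.$$

If $N<s$, replace $R$ by the graph of cluster pairs actually joined in $H$. It has $O(n)$ edges, so part (a) takes time $O(n)$. Assume from now on that $N\ge s$.

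Deal the vertices of each $X_i$ cyclically into $\lfloor n_i/s\rfloor$ *cells*, starting with those within distance 2 of $W$. Each cell has between $s$ and $2s$ vertices. At most $2\alpha s+1\le\alpha_1s$ of them are within distance 2 of $W$. Let $R'$ be the graph on the cells in which two cells are adjacent if an edge of $H$ joins them. It has $O(n)$ vertices and edges.

We impose the following *constraints* on $\pi$.

- For each edge $YY'$ of $R'$, the pair $(\pi(Y),\pi(Y'))$ has relative minimum degree at least $\delta/2$ and $\kappa\le\varepsilon_1$.
- For each restricted vertex $x$, with cell $Y$, we have $|I_x\cap\pi(Y)|\ge\delta|Y|/2$.

If all constraints hold, Proposition 5 applies to $R'$, the cells and their images, with $N=s$. It then finds an embedding in time $O(n)$. It remains to find such a $\pi$ in expected time $O(n)$.

**Lemma 12.** *Each constraint fails with probability at most $\rho$. This remains true conditional on $\pi(x)=v$, for any $x$ in one of its cells and any $v$ in the corresponding host cluster.*

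*Proof.* It suffices to prove the conditional statement. Consider a constraint for cells $Y\subseteq X_i$ and $Y'\subseteq X_j$, with $x\in Y$. Choose independent uniform subsets $S\subseteq V_i$ and $T\subseteq V_j$ of sizes $|Y|$ and $|Y'|$. If $v\in S$, put $S^*=S$. Otherwise obtain $S^*$ by replacing a random element of $S$ by $v$. Then $(S^*,T)$ has the conditional distribution of $(\pi(Y),\pi(Y'))$.

By Hoeffding's inequality for sampling without replacement, the following holds with probability at least $1-(4s+1)\exp(-\delta^2s/8)$. Every vertex of $S\cup\{v\}$ has at least $3\delta|T|/4$ neighbours in $T$, and every vertex of $T$ has at least $3\delta|S|/4$ neighbours in $S$. Since $s\ge4/\delta$, the pair $(S^*,T)$ then has relative minimum degree at least $\delta/2$.

Let $f=1_G-d(V_i,V_j)$, and let $\psi(S,T)=\|f|_{S\times T}\|_\square^4$. This is the average of
$$f(u,w)f(u',w)f(u,w')f(u',w')\in[-1,1]$$
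over $u,u'\in S$ and $w,w'\in T$. When $S$ and $T$ are random, the quadruple $(u,u',w,w')$ is within total variation distance $2/s$ of uniform on $V_i^2\times V_j^2$. Hence $\mathbb E\psi\le4\varepsilon+4/s$.

Replacing one element of $S$ or $T$ changes $\psi$ by at most $4/s$. Expose the at most $4s$ sampled elements one at a time. The continuations of two outcomes of a step can be coupled by a transposition, so that the final samples differ in at most one element. The martingale differences are therefore bounded by $4/s$. By Azuma's inequality, $\psi(S,T)\le5\varepsilon+4/s$ with probability at least $1-\exp(-\varepsilon^2s/128)$.

In that case $\psi(S^*,T)\le6\varepsilon$. Subtracting the mean of a function at most doubles its $\square$-norm, so $\kappa(S^*,T)\le96\varepsilon\le\varepsilon_1$.

A constraint for a restricted vertex is handled by the same coupling and one application of Hoeffding's inequality. ∎

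Take as bad events all assignments of images to the cells of a constraint that violate that constraint. Each bad event mentions at most $8s$ vertices of $H$ and $G$. Each cell belongs to at most $2s\Delta+2s\le4s\Delta$ constraints.

The bad events that mention a given $x\in V(H)$ have total probability at most $4s\Delta\rho$. The same holds for a given $v\in V_i$. Indeed, by Lemma 12 that total is at most
$$\sum_{x\in X_i}\Pr(\pi(x)=v)\cdot4s\Delta\rho=4s\Delta\rho .$$
With $w(\mathcal A)=3\Pr(\mathcal A)$ we obtain
$$\prod_{\mathcal A'\sim\mathcal A}(1+w(\mathcal A'))\le\exp(3\cdot8s\cdot4s\Delta\rho)\le\exp(1)<3 .$$
So (T4) applies. There are $O(n)$ constraints, so the expected number of resamplings is $O(n)$.

The bad events are never listed. We keep a work list of constraints, initially containing all of them, and repeatedly remove and check one. A check takes constant time. If the constraint fails, we resample the bad event given by its current assignment. We then append that constraint and all constraints involving a changed cell. Only $O(1)$ positions change, so this also takes constant time.

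When the list is empty, all constraints hold. Generating the initial bijections takes expected time $O(n)$. This proves Theorem 1(c). ∎

## 7. Lower bounds

We prove Theorem 3. Part (c) holds because the output has $n$ entries.

Let $|V_1|=|V_2|=N$, $\xi=\min(\varepsilon^2,1-\delta)/2$ and $g=\lfloor\xi N\rfloor$. For large $N$, deleting a graph of maximum degree at most $g+1<2\xi N$ from $K_{N,N}$ leaves an $(\varepsilon,\delta)$-super-regular pair. Indeed, all degrees are at least $\delta N$, and any two sets of size greater than $\varepsilon N$ have density in $(1-\varepsilon,1]$.

**(a)** An adversary calls a vertex *saturated* once $g$ non-edges at it have been reported. It answers a new query "edge" if an endpoint is saturated, and "non-edge" otherwise.

The algorithm must have queried every pair of its output matching. Otherwise, deleting the reported non-edges and one unqueried output pair from $K_{N,N}$ gives a valid input on which it errs. So each of the $N$ disjoint output pairs has a saturated endpoint. This requires at least $Ng/2=\Omega(n^2)$ queries.

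**(b)** We use a theorem of Dietzfelbinger, Kutyłowski and Reischuk [3]: a total Boolean function computed by a CREW PRAM in $T$ steps has degree $2^{O(T)}$ as a real multilinear polynomial.

Encode the input by bits $z_{uv}$ for $u\in V_1$, $v\in V_2$, with $z_{uv}=1$ for a non-edge. Let $\mathcal Z$ be the set of vectors with at most $g$ ones. They are all valid inputs. By Möbius inversion, every function on $\mathcal Z$ is represented by a unique multilinear polynomial of degree at most $g$.

Suppose that an algorithm runs in time $T$. Let $P_{uv}$ represent the indicator that it maps the first edge of $H$ to $uv$. If we keep any set of at most $g$ variables and set the others to zero, this indicator becomes a total Boolean function computed in $T+O(1)$ steps. Hence $\deg P_{uv}\le2^{O(T)}$.

Suppose that all these degrees are less than $g$. Then $\sum_{u,v}P_{uv}-1$ and the multilinear reductions of the products $z_{uv}P_{uv}$ have degree at most $g$. They vanish on $\mathcal Z$ because the algorithm is correct, so they vanish identically. At the all-ones vector this gives both $\sum_{u,v}P_{uv}=1$ and $P_{uv}=0$ for all $u,v$, a contradiction. Thus $g\le2^{O(T)}$, and $T=\Omega(\log n)$. ∎
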